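# A direct proof of the descent criterion for biquaternion algebras in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/F$ be a separable quadratic extension in characteristic 2. Barry, Chapman and Laghribi proved that a biquaternion $K$-algebra with trivial corestriction descends to $F$ if and only if a degree 3 invariant vanishes. We give a proof that uses no exact sequence of Witt groups, no excellence theorem and no induction. It rests on one observation: a Lagrangian of the transfer of an anisotropic form is itself an $F$-structure on that form.

## 1. Introduction

Let $K/F$ be a separable quadratic extension of fields of characteristic 2, with trace $\operatorname{Tr}$. The *transfer* of a quadratic form $\psi$ over $K$ is the form $T\psi=\operatorname{Tr}\circ\,\psi$ over $F$.

Let $B$ be a biquaternion $K$-algebra with $\operatorname{cor}_{K/F}[B]=0$, and let $\varphi$ be an Albert form of $B$. With the notation recalled in §2, the invariant of [BCL, Def. 3.5] is

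$$\delta_{K/F}(B)=\text{the class of } e^3(T\varphi)\ \text{ in }\ H^3(F)\big/\operatorname{Tr}\bigl(\operatorname{dlog}K^\times\wedge[B]\bigr).$$

**Theorem** ([BCL, Thm. 3.6]). *There is a biquaternion $F$-algebra $B_0$ with $B\cong B_0\otimes_FK$ if and only if $\delta_{K/F}(B)=0$.*

One could equally allow any central simple $B_0$. Indeed, $2[B_0]=\operatorname{cor}_{K/F}[B]=0$ forces $B_0$ to be biquaternion, by Albert's theorem [KMRT, (16.1)].

### Earlier proofs

Barry [Ba, Prop. 4.4] proved the criterion in characteristic not 2, and [BCL] follows his plan. Laghribi and Lorenz [LL, §6] adapt the proof to inseparable extensions. Quéguiner-Mathieu and Tignol [QT] give a new construction of the invariant, and for the criterion (their Prop. 3.7) they follow [BCL].

The proof in [BCL] first shows that $T(\lambda\varphi)$ is hyperbolic for some $\lambda\in K^\times$. It then descends in three stages:

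1. An exact sequence of Aravire and Baeza [AB2, Cor. 6.5] descends the Witt class of $\lambda\varphi$.
2. Excellence of $K/F$ gives a representative of dimension 6.
3. This representative is modified to make its Arf invariant trivial over $F$.

The shortest alternative I know in the literature replaces stages 1 and 2 by [EKM, Thm. 34.9], or by its refinement due to Becher, Grenier-Boley and Tignol [BGT, Thm. 1.1]. The latter is proved by induction on the Witt index. At each step, a lemma on the span of isotropic vectors is used to split off a nonsingular plane defined over $F$.

### What is new

The descended form need not be constructed. It is the restriction of the anisotropic part of $\lambda\varphi$ to *any* Lagrangian of the transfer of that part (Lemma 1). A dimension count therefore replaces stages 1 and 2, and also the inductive alternative. Stage 3 is unnecessary, because $B_0$ can be read off from this form whatever its Arf invariant over $F$. The argument for Lemma 1 is elementary enough that it may be folklore, but it is not the one in the proofs just described.

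I keep Barry's reduction to hyperbolicity of the transfer. Like [BCL], it uses Kato's isomorphism, which is needed to define $\delta$, and the Arason–Pfister Hauptsatz. Neither theorem concerns field extensions.

Beyond these two theorems and textbook formulas, everything is proved here. In particular, the compatibility of $e^n$ with the transfer, which [BCL] derives from several quoted results, reduces to two changes of basis in dimension 4 (Lemma 2). The proof of the theorem is §3. Section 4 is needed only to show that $\delta$ is well defined.

## 2. Notation and quoted results

Let $k$ be a field of characteristic 2. All quadratic forms are nonsingular. General references are [EKM] and [KMRT].

**Forms.** Write $[a,b]$ for $aX^2+XY+bY^2$. Every form is an orthogonal sum of planes $c[1,x]$ with $c\ne0$. An isotropic plane is isometric to the hyperbolic plane $[1,0]$. A form of dimension $2m$ is hyperbolic exactly when it has a *Lagrangian*, that is, an $m$-dimensional subspace on which it vanishes.

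The Witt group $W_q(k)$ has exponent 2, and in it

$$c[1,cx]=[c,x]\quad(c\neq0),\qquad [a,x]+[b,x]=[a+b,x].\tag{1}$$

For the first identity, rescale $Y$. For the second, let $e,f$ and $e',f'$ be the standard bases of the two planes. Then $e+e'$ and $f$ span $[a+b,x]$, and the orthogonal plane contains the isotropic vector $f+f'$.

Put $\langle\!\langle b_1,\dots,b_n\rangle\!\rangle=\langle1,b_1\rangle\otimes\cdots\otimes\langle1,b_n\rangle$. For $n\ge1$, the group $I_q^{n+1}(k)=I^n(k)\,W_q(k)$ is additively generated by the forms $\langle\!\langle b_1,\dots,b_n\rangle\!\rangle[1,x]$.

**Cohomology.** Let $H^{n+1}(k)=\Omega^n_k/(d\Omega_k^{n-1}+\wp\,\Omega^n_k)$ be the Kato–Milne group, and put $\operatorname{dlog}b=db/b$. We use the following two theorems.

* **Kato's isomorphism** [Ka]. The rule
$$\langle\!\langle b_1,\dots,b_n\rangle\!\rangle[1,x]\longmapsto x\operatorname{dlog}b_1\wedge\dots\wedge\operatorname{dlog}b_n$$
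defines a surjective homomorphism $e^{n+1}\colon I^{n+1}_q(k)\to H^{n+1}(k)$ with kernel $I_q^{n+2}(k)$.
* **Hauptsatz** [EKM, Thm. 23.7]. A form in $I^n_q(k)$ of dimension less than $2^n$ is hyperbolic.

The quaternion algebra $[x,b)$ is generated by $i,j$ with $i^2+i=x$, $j^2=b$ and $ji=(i+1)j$. As usual, $x\operatorname{dlog}b\mapsto[x,b)$ identifies $H^2(k)$ with the 2-torsion of the Brauer group. Under this identification, $e^2$ is the Clifford invariant.

Since $K/F$ is separable, $\Omega_K^n=K\otimes_F\Omega^n_F$. The map $\operatorname{Tr}\colon H^{n+1}(K)\to H^{n+1}(F)$ is induced by $\operatorname{Tr}\otimes\,\mathrm{id}$. On $H^2$ it is the corestriction, by the projection formula $\operatorname{cor}_{K/F}[x,b)=[\operatorname{Tr}x,b)$ for $b\in F^\times$.

**Albert forms.** An *Albert form* of a biquaternion algebra $B$ is a 6-dimensional form with trivial Arf invariant and Clifford algebra $M_2(B)$.

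The form $\perp_r c_r[1,x_r]$ has Arf invariant $\sum x_r$ and Clifford algebra $\bigotimes_r[x_r,c_r)$. Scaling it by $\lambda$ changes its Clifford invariant by $[\sum x_r,\lambda)$. So every multiple of an Albert form of $B$ is again an Albert form of $B$.

Every 6-dimensional form has a multiple of the shape

$$[1,x_0]\perp b_1[1,x_1]\perp b_2[1,x_2].\tag{2}$$

Since $[x_0,1)$ is split, (2) is an Albert form of $B$ if and only if

$$x_0\equiv x_1+x_2 \pmod{\wp(k)}\qquad\text{and}\qquad B\cong[x_1,b_1)\otimes[x_2,b_2).\tag{3}$$

## 3. Proof of the theorem

Write $K=F(\alpha)$ with $\alpha^2+\alpha\in F$. Then

$$\ker\operatorname{Tr}=F,\qquad \operatorname{Tr}\alpha=\operatorname{Tr}\alpha^2=1,\qquad K=F\oplus F\alpha^2 .$$

The transfer $T$ doubles dimensions. It preserves nonsingularity, orthogonal sums and Lagrangians, and it commutes with scaling by $F^\times$. In particular, it induces a homomorphism $W_q(K)\to W_q(F)$.

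**Lemma 1.** *Let $\psi$ be an anisotropic form on a $K$-space $V$, and let $L$ be a Lagrangian of $T\psi$. Then $\psi|_L$ is a form over $F$, and $\psi\cong(\psi|_L)_K$.*

*Consequently, every form over $K$ with hyperbolic transfer is extended from $F$.*

*Proof.* We have $\psi(L)\subseteq\ker\operatorname{Tr}=F$. If $v$ and $\alpha v$ both lie in $L$, then $\psi(v)$ and $\alpha^2\psi(v)$ both lie in $F$. This forces $\psi(v)=0$, so $v=0$. Thus $L\cap\alpha L=0$, and $V=L\oplus\alpha L$ by dimension. An $F$-basis of $L$ is therefore a $K$-basis of $V$ in which $\psi$ has coefficients in $F$.

For the last assertion, split off hyperbolic planes and apply this to the anisotropic part. ∎

**Lemma 2.** *For $n\geq1$ and $\psi\in I_q^{n+1}(K)$, we have $T\psi\in I^{n+1}_q(F)$ and $e^{n+1}(T\psi)=\operatorname{Tr}e^{n+1}(\psi)$.*

*Proof.* We first move the slots into $F$, an idea of Aravire and Baeza [AB1]. For $u\in K^\times$ and $x\in K$, (1) gives

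$$\langle\!\langle u\rangle\!\rangle[1,ux]=[1,ux]+[u,x],$$

and shows that the right side is additive in $u\in K$. Writing $u=c_0+c_1\alpha^2$ with $c_0,c_1\in F$, we get

$$\langle\!\langle u\rangle\!\rangle[1,ux]=\langle\!\langle c_0\rangle\!\rangle[1,c_0x]+\langle\!\langle c_1\rangle\!\rangle[1,c_1\alpha^2x],$$

where a term with $c_r=0$ is omitted. Applying this to each slot, we may assume that $\psi=\langle\!\langle b_1,\dots,b_n\rangle\!\rangle[1,x]$ with all $b_r\in F^\times$.

Let $e,f$ be the standard basis of $[1,x]$. In the 4-dimensional form $T[1,x]$, the vectors $\alpha e$ and $f$ span $[1,\operatorname{Tr}x]$, and the orthogonal plane contains the isotropic vector $e$. Hence

$$T[1,x]=[1,\operatorname{Tr}x]\quad\text{in }W_q(F).\tag{4}$$

So $T\psi=\langle\!\langle b_1,\dots,b_n\rangle\!\rangle[1,\operatorname{Tr}x]$, and both assertions follow from the definitions. ∎

*Proof of the Theorem.* For any Albert form $\varphi$ of $B$, Lemma 2 gives $e^2(T\varphi)=\operatorname{cor}_{K/F}[B]=0$. Thus $T\varphi\in I^3_q(F)$.

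For $\lambda\in K^\times$ we have $\lambda\varphi=\varphi+\langle\!\langle\lambda\rangle\!\rangle\varphi$ in $W_q(K)$, and $e^3(\langle\!\langle\lambda\rangle\!\rangle\varphi)=\operatorname{dlog}\lambda\wedge[B]$. By Lemma 2 again,

$$e^3\bigl(T(\lambda\varphi)\bigr)=e^3(T\varphi)+\operatorname{Tr}\bigl(\operatorname{dlog}\lambda\wedge[B]\bigr).\tag{5}$$

All Albert forms of $B$ are similar (§4), so $\delta_{K/F}(B)$ does not depend on $\varphi$.

*Suppose that $B$ descends.* By (3), it has an Albert form of shape (2) with all coefficients in $F$. By (4), the transfer of this form is hyperbolic. Hence $\delta_{K/F}(B)=0$.

*Suppose that $\delta_{K/F}(B)=0$.* By (5), we can scale $\varphi$ so that $e^3(T\varphi)=0$. Then $T\varphi$ lies in $I^4_q(F)$ and has dimension $12<16$, so it is hyperbolic. By Lemma 1, $\varphi$ is extended from $F$. After scaling by an element of $F^\times$, it has shape (2) with all coefficients in $F$. Applying (3) over $K$ gives

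$$B\cong\bigl([x_1,b_1)\otimes_F[x_2,b_2)\bigr)\otimes_FK.\qquad∎$$

## 4. Uniqueness of the Albert form

The definition of $\delta$ presupposes the following theorem of Jacobson [J], which [BCL] quotes from Mammone and Shapiro [MS]. For completeness, here is the classical pfaffian argument (compare [KMRT, §16]). It is short in characteristic 2 because the pfaffian is the unique square root of the reduced norm, a fact also used in [QT].

**Proposition.** *Any two Albert forms of a biquaternion $k$-algebra $B$ are similar.*

*Proof.* By (2) and (3), every Albert form of $B$ is similar to a form

$$p=[1,x_1+x_2]\perp b_1[1,x_1]\perp b_2[1,x_2]$$

attached to a decomposition $B=Q_1\otimes Q_2$ with $Q_m=[x_m,b_m)$. We first realize $p$ on a subspace of $B$.

Let $t$ and $n$ be the reduced trace and norm of the $Q_m$. Let $\sigma$ be the tensor product of their canonical involutions $z\mapsto z+t(z)$, and put $S=\{z+\sigma(z):z\in B\}$. For $z_m\in Q_m$,

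$$z_1z_2+\sigma(z_1z_2)=t(z_2)z_1+t(z_1)z_2+t(z_1)t(z_2).$$

Letting $z_m$ run through $1,i_m,j_m,i_mj_m$ shows that $S$ has the basis

$$1,\quad i_1+i_2,\quad j_1,\quad i_1j_1,\quad j_2,\quad i_2j_2 .$$

Thus every $v\in S$ is a sum $y_1+y_2$, where the $y_m\in Q_m$ have a common trace $s$. In this basis, $n(y_1)+n(y_2)$ is the form $p(v)$.

Over an algebraic closure, $y_m$ has eigenvalues $\rho_m$ and $\rho_m+s$. So $v$ has eigenvalues $\rho=\rho_1+\rho_2$ and $\rho+s$, each twice. Therefore

$$\operatorname{Nrd}(v)=(\rho^2+s\rho)^2=\bigl(n(y_1)+n(y_2)\bigr)^2=p(v)^2 .$$

Now let $\sigma',S',p'$ come from a second decomposition. By Skolem–Noether, $\sigma'(z)=u\sigma(z)u^{-1}$ for some $u\in B^\times$. Since $\sigma$ and $\sigma'$ are involutions, $\sigma(u)=\varepsilon u$ with $\varepsilon\in k$ and $\varepsilon^2=1$, so $\varepsilon=1$. Hence $\sigma'(uz)=u\sigma(z)$, which gives $S'=uS$. In particular $u\in S'$.

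Taking square roots in $\operatorname{Nrd}(uv)=\operatorname{Nrd}(u)\operatorname{Nrd}(v)$ gives $p'(uv)=p'(u)\,p(v)$ for all $v\in S$, with $p'(u)\neq0$. So $v\mapsto uv$ is a similarity from $p$ to $p'$. ∎
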